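# Coherence of Gray presentations by rewriting the 3-cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forest and Mimram proved that a terminating Gray presentation whose critical branchings are confluent is coherent. We give a short, self-contained proof. Instead of developing a coherent version of rewriting theory for 2-cells, we rewrite the invertible 3-cells themselves, by the rule $F\to F;S$ for each rewriting step $S$. Coherence is then uniqueness of normal forms for an ordinary binary relation. We also give short proofs of two companion results: the finiteness of the set of critical branchings, with an explicit bound, and the Gray structure on the presented precategory.

## 1. Introduction

The main theorem of Forest and Mimram [2, §3.4], which develops their conference paper [1], is the following. All terms are defined in Section 2.

**Theorem A.** *Let $Q$ be a terminating Gray presentation whose critical branchings are confluent. Then $Q$ is coherent: any two parallel 3-cells of $\overline Q^{\top}$ are equal.*

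*In particular, a terminating Gray presentation is coherent if, for each critical branching $(S_1,S_2)$ up to symmetry, it has a 4-generator between 3-cells of the form $S_1;P_1$ and $S_2;P_2$.*

### Previous proofs

The only proof for Gray presentations that I know is that of Forest and Mimram. In [2] it consists of:

1. a normal form theorem for the cells of free precategories, proved through termination and local confluence of an auxiliary rewriting system on typed expressions;
2. a critical pair lemma;
3. a coherent Newman lemma;
4. a lemma that parallel rewriting paths become equal after postcomposition;
5. a Church–Rosser theorem for the localization;
6. a coherence criterion for confluent precategories.

Items 3–6 prove a classical principle: under termination, local confluence diagrams generate all relations between zigzags of steps. It goes back to Newman [3], Mac Lane [4] and Squier, Otto and Kobayashi [5]. Guiraud and Malbos [6] developed it for strict higher categories. Recent treatments include [7–11].

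The shortest argument for this principle that I know is Mac Lane's. One shows by induction that any two paths from an object to its normal form agree, and then passes from paths to zigzags. Like the other proofs I know, it carries equations between paths through a rewriting induction.

### What is new

The contribution is the proof. Theorem A is obtained with exactly the hypotheses of [2], and no result of [2] is assumed.

* **Items 3–6 are replaced by a single use of the ordinary Newman lemma**, applied to the set of 3-cells. No coherent induction and no normal form for zigzags is needed. We include the few lines that prove Newman's lemma. The device is the passage to a universal cover, which is standard in topology, but I have not found this reduction in the rewriting literature.
* **The auxiliary rewriting system of item 1 is not needed.** We never use uniqueness of decompositions of 3-cells. For 2-cells, uniqueness is read off from an explicit model.
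* **Item 2 becomes a short minimal-counterexample argument.**

The proof of Theorem A is Section 3. It does not use Sections 4 and 5, which replace Appendices C and B of [2].

## 2. Definitions

The definitions are those of [2], in lighter notation.

### Precategories and presentations

A *3-precategory* has cells of dimensions 0 to 3, with globular source and target maps $s,t$ and with identities. It has three compositions, written in diagrammatic order:

* juxtaposition composes a 1-cell with a 1-, 2- or 3-cell, on either side, along a 0-cell;
* "$\cdot$" composes a 2-cell with a 2- or 3-cell, on either side, along a 1-cell;
* "$;$" composes two 3-cells along a 2-cell.

They are associative and unital, and are listed from the most tightly binding to the least. Composing with a cell of lower dimension, called *whiskering*, preserves sources, targets, identities and the later compositions in the list. No exchange law is imposed. A *2-precategory* is the same structure without 3-cells.

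A *4-prepolygraph* $Q$ consists of sets $Q_0,\dots,Q_4$ of generators. Each generator of positive dimension has a source and a target, which are parallel cells freely generated by the lower-dimensional generators. Let $Q^*$ be the free 3-precategory on $Q_0,\dots,Q_3$. Its 1-cells are paths of 1-generators, and $|f|$ denotes the length of a path $f$.

Let $\equiv$ be the least congruence on the 3-cells of $Q^*$ that identifies the source and target of each 4-generator. Put $\overline Q=Q^*/{\equiv}$, and let $\overline Q^{\top}$ be obtained by formally inverting all 3-cells. Its 3-cells are thus $;$-composites of 3-cells of $\overline Q$ and their inverses. We call $Q$ *coherent* if any two parallel 3-cells of $\overline Q^{\top}$ are equal.

### Steps and layers

A *context* is an operation
$$C[x]=\lambda\cdot lxr\cdot\rho,$$
where $l,r$ are 1-cells and $\lambda,\rho$ are 2-cells. It is *trivial* if all four are identities. Contexts are closed under composition, and they preserve $;$ and $\equiv$.

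A *step* is a 3-cell $C[A]$ with $A\in Q_3$. Every 3-cell of $Q^*$ is a possibly empty $;$-composite of steps, because these composites include the generators and are closed under all the operations. We call $Q$ *terminating* if there is no infinite sequence of composable steps.

A *layer* is a 2-cell $l\alpha r$ with $\alpha\in Q_2$. We call $l$ and $r$ its left and right *whiskers*. The following description of 2-cells is well known; see [12, 13].

**Lemma 1.** *Every 2-cell $\varphi$ of $Q^*$ is a composite $l_1\alpha_1r_1\cdot\ldots\cdot l_n\alpha_nr_n$ for a unique list of $n\ge0$ triples $(l_i,\alpha_i,r_i)$.*

*Proof.* Existence follows as for steps. For uniqueness, consider the graph whose vertices are the 1-cells, with an edge $(l,\alpha,r)$ from $l\,s(\alpha)\,r$ to $l\,t(\alpha)\,r$ for each composable triple. Its paths are the 2-cells of a 2-precategory: "$\cdot$" is concatenation, and whiskering acts on each edge by $u(l,\alpha,r)v=(ul,\alpha,rv)$. By freeness, $\alpha\mapsto(1,\alpha,1)$ extends to a morphism of 2-precategories. This morphism sends a composite of layers to its list of triples. ∎

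We write $|\varphi|=n$.

### Gray presentations

A *Gray presentation* is a 4-prepolygraph that contains the following generators, and possibly others.

**Interchange 3-generators.** For $\alpha:f\Rightarrow f'$ and $\beta:h\Rightarrow h'$ in $Q_2$, and each 1-cell $g$ that fits between them, there is a generator
$$X_{\alpha,g,\beta}:\ \alpha gh\cdot f'g\beta\ \Rrightarrow\ fg\beta\cdot\alpha gh'.$$

For layers $a=l\alpha r$ and $b=l'\beta r'$ that meet at a 0-cell, put $X_{a,b}=l\,X_{\alpha,rl',\beta}\,r'$. We say that this step *swaps* $a$ and $b$.

For a 2-cell $\varphi$, let $X_{\varphi,b}$ swap $b$ with the layers of $\varphi$ one at a time, beginning with the last. Likewise, let $X_{a,\psi}$ swap $a$ with the layers of $\psi$, beginning with the first. These 3-cells are identities when there is nothing to swap.

**Independence 4-generators.** Let $U:\varphi\Rrightarrow\varphi'$ and $V:\psi\Rrightarrow\psi'$ be 3-generators whiskered by 1-cells, and let $\chi$ be a 2-cell that fits between them. There is a generator giving
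$$(U\cdot\chi\cdot\psi);(\varphi'\cdot\chi\cdot V)\ \equiv\ (\varphi\cdot\chi\cdot V);(U\cdot\chi\cdot\psi').\tag{I}$$

**Naturality 4-generators.** For a 3-generator $A:\varphi\Rrightarrow\varphi':f\Rightarrow f'$ and a layer $b=g\beta:h\Rightarrow h'$ to its right, there is a generator giving
$$(Ah\cdot f'b);X_{\varphi',b}\ \equiv\ X_{\varphi,b};(fb\cdot Ah').\tag{N1}$$
For a 3-generator $B:\psi\Rrightarrow\psi':h\Rightarrow h'$ and a layer $a=\alpha g:f\Rightarrow f'$ to its left, there is a generator giving
$$(ah\cdot f'B);X_{a,\psi'}\ \equiv\ X_{a,\psi};(fB\cdot ah').\tag{N2}$$
Whiskering on the right, respectively on the left, shows that (N1) and (N2) hold for all layers $b$ and $a$.

### Branchings

A *local branching* is a pair $(S_1,S_2)$ of steps with the same source. It is *confluent* if $S_1;P_1\equiv S_2;P_2$ for some 3-cells $P_1,P_2$ of $Q^*$. It is

* *minimal* if it is not the image of a local branching under a nontrivial context;
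* *trivial* if $S_1=S_2$;
* *independent* if it is $(U\cdot\chi\cdot\psi,\ \varphi\cdot\chi\cdot V)$, with notation as in (I);
* *natural* if its source is $\varphi h\cdot f'\psi$ for 2-cells $\varphi:f\Rightarrow f'$ and $\psi:h\Rightarrow h'$, the step $S_2$ swaps the last layer of $\varphi$ with the first layer of $\psi$, and $S_1$ is either $Ah\cdot f'\psi$ for a 3-generator $A$ with source $\varphi$, or $\varphi h\cdot f'B$ for a 3-generator $B$ with source $\psi$;
* *critical* if it is minimal and neither it nor $(S_2,S_1)$ is trivial, independent or natural.

## 3. Proof of Theorem A

We use Newman's lemma [3] for a plain binary relation, with Huet's inductive proof [14]. An element $x$ is *irreducible* if there is no $y$ with $x\to y$.

**Lemma 2.** *Let $\to$ be a relation with no infinite chain $x_0\to x_1\to\cdots$. Suppose that $y_1$ and $y_2$ have a common reduct whenever $y_1\leftarrow x\to y_2$. Then two irreducible elements joined by a zigzag are equal.*

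*Proof.* Every $x$ has an irreducible reduct. We show by well-founded induction that it has only one, $n(x)$. This is clear if $x$ is irreducible. If $y_1\leftarrow x\to y_2$, then $y_1$ and $y_2$ have a common irreducible reduct, so $n(y_1)=n(y_2)$. This gives uniqueness for $x$. Hence $n$ is constant along zigzags, and it fixes irreducible elements. ∎

**Step 1. Every local branching is confluent.**

Give a branching with source $\theta:f\Rightarrow f'$ the size $(|\theta|,|f|)$, ordered lexicographically. A nontrivial context increases the size: it increases $|\theta|$ if $\lambda$ or $\rho$ is not an identity, and otherwise it preserves $|\theta|$ and increases $|f|$.

Suppose that some local branching is not confluent, and take one of least size. Contexts preserve confluence, so it is minimal. By hypothesis it is not critical. Up to symmetry, it is therefore trivial, independent or natural.

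A trivial branching is confluent, and an independent one is confluent by (I). For a natural branching with $S_1=Ah\cdot f'\psi$, write $\psi=b\cdot\psi_1$ with $b$ a layer, and apply the context $(-)\cdot f'\psi_1$ to (N1). If instead $S_1=\varphi h\cdot f'B$, write $\varphi=\varphi_1\cdot a$ and apply $\varphi_1h\cdot(-)$ to (N2). In both cases the two sides of the resulting relation begin with $S_1$ and $S_2$. So the branching is confluent, a contradiction.

**Step 2. Rewrite the 3-cells.**

On the set of all 3-cells of $\overline Q^{\top}$, define
$$F\ \to\ F;S\qquad\text{for each step $S$ whose source is the target of $F$.}$$

This relation satisfies the hypotheses of Lemma 2. An infinite chain would give an infinite sequence of composable steps. By Step 1, the cells $F;S_1$ and $F;S_2$ have a common reduct $F;S_1;P_1=F;S_2;P_2$.

Every 3-cell with source $\varphi$ is joined to $1_\varphi$ by a zigzag. Indeed, it is a composite of steps and inverses of steps, and we have $H\to H;S$ and $H;S^{-1}\to H$.

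Now let $F,F':\varphi\Rrightarrow\psi$. By termination, there is a composite of steps $N$ from $\psi$ to a 2-cell at which no step starts. Then $F;N$ and $F';N$ are irreducible, and both are joined to $1_\varphi$. Lemma 2 gives $F;N=F';N$. Since $N$ is invertible, $F=F'$.

The last assertion of the theorem follows, because the given 4-generators make the critical branchings confluent. ∎

**Remarks.**

1. Step 2 uses nothing about Gray categories. It applies to any groupoid generated by a terminating family of steps whose local branchings close to commutative diagrams. The arrows out of a fixed object are the vertices of the universal cover of its component, and $\to$ is the lifted rewriting relation.
2. The arXiv version of [2] reduces to minimal branchings by induction on the sum $|\theta|+|f|$. That sum can grow when $\lambda$ is removed, for example when $\lambda$ is the unit of an adjunction. This is why Step 1 uses the lexicographic order.

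## 4. Finiteness of the critical branchings

Let $O$ be the set of 3-generators that are not interchange generators. For a 3-generator $A$ whose source is not an identity, put $n_A=|s(A)|$. Let $p_A$ be the length of the left whisker of the first layer of $s(A)$, and $q_A$ the length of the right whisker of its last layer.

**Theorem B.** *Let $Q$ be a Gray presentation in which $Q_2$ and $O$ are finite and no 3-generator has an identity as source. Up to symmetry, the number of critical branchings is at most*
$$(|O|+1)\sum_{A\in O}n_A\ +\ |Q_2|\sum_{A\in O}(p_A+q_A).$$

Finiteness is due to Forest and Mimram. Their statement assumes that $Q_3$ is finite, but their proof and applications concern the more general case in which only $O$ is. By Lemma 1, the question is one about overlaps of words, as in string rewriting.

*Proof.* Let $(S_1,S_2)$ be critical, with $S_i=\lambda_i\cdot l_iA_ir_i\cdot\rho_i$. Its source $\theta$ is a word of layers, in which $l_i\,s(A_i)\,r_i$ occupies a nonempty interval $I_i$.

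*Claim: the branching is determined by $A_1$, $A_2$ and the relative position of $I_1$ and $I_2$.*

By minimality, $I_1\cup I_2$ contains the first and last layers of $\theta$. If the intervals were disjoint, the branching would be independent up to symmetry. So they overlap and cover $\theta$.

The left whisker of a shared layer is
$$l_1u_1=l_2u_2,$$
where $u_i$ is the left whisker of the corresponding layer of $s(A_i)$. The shorter of $l_1,l_2$ is therefore a prefix of both, and hence of the left whisker of every layer of $\theta$. It can be removed from both steps, so by minimality it is empty. The displayed equation now determines $l_1,l_2$ from $u_1,u_2$.

In the same way, the shorter of $r_1,r_2$ is empty and both are determined. Since the intervals cover $\theta$, these data determine $\theta$, the $\lambda_i$ and the $\rho_i$. This proves the claim.

If $A_1,A_2\in O$, we may assume that $I_2$ begins inside $I_1$. This gives at most $|O|\sum_{A\in O}n_A$ branchings.

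Otherwise, we may assume that $A_2=X_{\alpha,g,\beta}$. Write $A=A_1$, with source $\varphi:f\Rightarrow f'$. The two layers of $I_2$ are
$$l_2\,\alpha\,g\,s(\beta)\,r_2\qquad\text{and}\qquad l_2\,t(\alpha)\,g\,\beta\,r_2 .$$
There are three cases.

(a) *Both layers lie in $I_1$.* The two corresponding layers of $\varphi$ determine $\alpha$ and $\beta$. Their left whiskers $u,u'$ satisfy $u'=u\,t(\alpha)\,g$, which determines $g$. So there are fewer than $n_A$ possibilities.

(b) *Only the second lies in $I_1$.* It corresponds to the first layer $u\beta v$ of $\varphi$, so
$$l_1u=l_2\,t(\alpha)\,g,\qquad vr_1=r_2.$$
Suppose that $|g|\ge|u|$. Then $g=g'u$ and $l_1=l_2\,t(\alpha)\,g'$, so $l_2$ and $r_1$ are empty. Thus $S_1=\alpha g'f\cdot t(\alpha)g'A$, and $S_2$ swaps $\alpha g'$ with the first layer of $\varphi$. The branching is natural, which is excluded. Hence $g$ is a proper suffix of $u$. Choosing $\alpha$ and $g$ gives at most $|Q_2|\,p_A$ possibilities.

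(c) *Only the first lies in $I_1$.* It corresponds to the last layer $u\alpha v$ of $\varphi$, so
$$l_1u=l_2,\qquad vr_1=g\,s(\beta)\,r_2.$$
If $|g|\ge|v|$, then $g=vg'$, and $l_1$ and $r_2$ are empty. Thus $S_1=Ag's(\beta)\cdot f'g'\beta$, and the branching is again natural. Hence $g$ is a proper prefix of $v$, which gives at most $|Q_2|\,q_A$ possibilities.

Finally, $A$ cannot itself be an interchange generator. In case (a) the branching would be trivial, and cases (b) and (c) would be impossible because $p_A=q_A=0$. Summing over $A\in O$ gives the bound. ∎

## 5. The Gray structure

For completeness, we prove that the object in Theorem A is a Gray category. In the equational form of [2, §2.2], a *lax Gray category* is a 3-precategory with 3-cells
$$X_{\varphi,\psi}:\ \varphi h\cdot f'\psi\ \Rrightarrow\ f\psi\cdot\varphi h'$$
for all $\varphi:f\Rightarrow f'$ and $\psi:h\Rightarrow h'$ that meet at a 0-cell, subject to three axioms.

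**(G1)** $X_{\varphi,\psi}$ is an identity if $\varphi$ or $\psi$ is, and
$$X_{\varphi\cdot\varphi_1,\psi}=(\varphi h\cdot X_{\varphi_1,\psi});(X_{\varphi,\psi}\cdot\varphi_1h'),\qquad X_{l\varphi,\psi r}=lX_{\varphi,\psi}r,$$
$$X_{\varphi,\psi\cdot\psi_1}=(X_{\varphi,\psi}\cdot f'\psi_1);(f\psi\cdot X_{\varphi,\psi_1}),\qquad X_{\varphi g,\psi}=X_{\varphi,g\psi}.$$

**(G2)** For $F:\varphi\Rrightarrow\varphi'$ and $G:\psi\Rrightarrow\psi'$ that meet at a 1-cell,
$$(F\cdot\psi);(\varphi'\cdot G)=(\varphi\cdot G);(F\cdot\psi').$$

**(G3)** The equations (N1) and (N2) hold with arbitrary 3-cells in place of $A,B$ and arbitrary 2-cells in place of $b,a$.

**Theorem C** (Forest–Mimram). *For every Gray presentation $Q$, both $\overline Q$ and $\overline Q^{\top}$ are lax Gray categories, with interchangers extending the $X_{a,b}$.*

*Proof.* We work first in $\overline Q$.

*(G2).* For two steps, this is (I) in a context. The equation is stable under $;$ in each variable, so it holds in general. Consequently, the 1-, 2- and 3-cells between two fixed 0-cells form a strict 2-category.

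*(G1).* Regard $X_{\varphi,\psi}$ as a square in this 2-category, with top $\varphi h$, right side $f'\psi$, left side $f\psi$ and bottom $\varphi h'$. Squares in a 2-category can be pasted horizontally and vertically. The two operations are associative and unital, and they satisfy the interchange law; this is Ehresmann's double category of quintets. So a rectangular grid of squares has a well-defined composite.

If $\varphi$ has layers $a_1,\dots,a_m$ and $\psi$ has layers $b_1,\dots,b_n$, the squares $X_{a_i,b_j}$ form an $m\times n$ grid. Define $X_{\varphi,\psi}$ as its composite, or as an identity if $mn=0$. This agrees with Section 2 when $m=1$ or $n=1$. The composition formulas in (G1) express cutting the grid in two. The whiskering formulas hold square by square.

*(G3).* For $F:\varphi\Rrightarrow\varphi':f\Rightarrow f'$, let $E(F,\psi)$ be the equation
$$(Fh\cdot f'\psi);X_{\varphi',\psi}=X_{\varphi,\psi};(f\psi\cdot Fh').$$
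It is trivial when $F$ or $\psi$ is an identity. If $E(F,\psi)$ and $E(F,\psi_1)$ hold, with $\psi_1:h'\Rightarrow h''$, then
$$\begin{aligned}
&(Fh\cdot f'\psi\cdot f'\psi_1);(X_{\varphi',\psi}\cdot f'\psi_1);(f\psi\cdot X_{\varphi',\psi_1})\\
&\quad=(X_{\varphi,\psi}\cdot f'\psi_1);(f\psi\cdot Fh'\cdot f'\psi_1);(f\psi\cdot X_{\varphi',\psi_1})\\
&\quad=(X_{\varphi,\psi}\cdot f'\psi_1);(f\psi\cdot X_{\varphi,\psi_1});(f\psi\cdot f\psi_1\cdot Fh''),
\end{aligned}$$
which is $E(F,\psi\cdot\psi_1)$. So (N1) gives $E(A,\psi)$ for every 3-generator $A$ and every $\psi$. Whiskering $E(A,r\psi)$ by $l$ then gives $E(lAr,\psi)$.

Next, $E(F,\psi)$ implies $E(\lambda\cdot F\cdot\rho,\psi)$. Indeed, by (G1),
$$X_{\lambda\cdot\varphi\cdot\rho,\psi}=(\lambda h\cdot\varphi h\cdot X_{\rho,\psi});(\lambda h\cdot X_{\varphi,\psi}\cdot\rho h');(X_{\lambda,\psi}\cdot\varphi h'\cdot\rho h'),$$
and likewise for $\varphi'$. The cell $F$ moves past the first and third factors by (G2), and past the second by $E(F,\psi)$.

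Thus $E(F,\psi)$ holds for every step $F$. It is stable under $;$ in $F$, so it holds for all $F$. The same argument with the two indices exchanged, starting from (N2), proves the other half of (G3).

Finally, (G1) passes unchanged to $\overline Q^{\top}$. The equations (G2) and (G3) are stable under composition and inversion in each 3-cell variable, so they also hold there. ∎

## References

1. S. Forest, S. Mimram, *Coherence of Gray categories via rewriting*, FSCD 2018, LIPIcs 108, 15:1–15:16.
2. S. Forest, S. Mimram, *Rewriting in Gray categories with applications to coherence*, arXiv:2109.05369 (2021).
3. M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.
4. S. Mac Lane, *Natural associativity and commutativity*, Rice University Studies 49 (1963), 28–46.
5. C. Squier, F. Otto, Y. Kobayashi, *A finiteness condition for rewriting systems*, Theoret. Comput. Sci. 131 (1994), 271–294.
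6. Y. Guiraud, P. Malbos, *Higher-dimensional categories with finite derivation type*, Theory Appl. Categ. 22 (2009), 420–478.
7. N. Kraus, J. von Raumer, *A rewriting coherence theorem with applications in homotopy type theory*, Math. Structures Comput. Sci. 32 (2022), 982–1014.
8. D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. Métayer, S. Mimram, *Polygraphs: From Rewriting to Higher Categories*, arXiv:2312.00429.
9. P.-L. Curien, G. Laplante-Anfossi, *Topological proofs of categorical coherence*, arXiv:2302.07391.
10. S. Mimram, *Rewriting techniques for relative coherence*, Log. Methods Comput. Sci. 21(3) (2025), 7:1–7:47.
11. P. Malbos, T. Massacrier, G. Struth, *Cubical coherent confluence, ω-groupoids and the cube equation*, arXiv:2511.16852.
12. R. Street, *Categorical structures*, Handbook of Algebra, vol. 1 (1996), 529–577.
13. M. Makkai, *The word problem for computads*, manuscript (2005).
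14. G. Huet, *Confluent reductions: abstract properties and applications to term rewriting systems*, J. ACM 27 (1980), 797–821.
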